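\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\rr^N}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\kp}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pto}{(x_o,t_o)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
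\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\bbox}{\vrule height.6em width.6em depth0em}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill\bbox\medskip}

\title{The Size and the Persistence of Discontinuities of Local Solutions to the Total Variation Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DiBenedetto, Gianazza and Klaus proved that a bounded local solution $u$ to the total variation flow is continuous at $\pto$ if and only if a space-time density of its total variation vanishes there. We compute this density. At every point it exists as a limit and is determined by the single time slice $u(\cdot,t_o)$. Suitably normalized, it equals the oscillation of $u$ at $\pto$ if $N\le7$, and it is comparable to the oscillation if $N\ge8$. We also prove that, for every $x_o$, the oscillation is non-increasing in time. Thus continuity can be tested at one time, along one sequence of radii, and once gained it is never lost. Both results come with estimates of the modulus of continuity.
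\end{abstract}

\section{Introduction}\label{S:1}
Let $E\subset\rn$ be open and let $E_T=E\times(0,T)$. For $w\in BV_{\loc}(E)$ denote by $\|Dw\|$ the total variation measure of $w$, and for non-negative $\eta\in C_o^1(E)$ set
\[
\En_\eta(w)=\int_E\eta\,d\|Dw\|.
\]
We write $u(t)=u(\cdot,t)$. The space $L^1_{\loc}\big(0,T;BV_{\loc}(E)\big)$ consists of those $u\in L^1_{\loc}(E_T)$ for which $t\to\|Du(t)\|(E')$ is locally integrable for all open $E'\Subset E$.

A function $u\in L^2_{\loc}(E_T)\cap L^1_{\loc}\big(0,T;BV_{\loc}(E)\big)$ is a \emph{local solution} to the total variation flow $u_t=\dvg(Du/|Du|)$ if there is a measurable $\bz:E_T\to\rn$, with $|\bz|\le1$, such that
\begin{equation}\label{Eq:1:1}
u_t=\dvg\bz\quad\text{ in }\>\mathcal{D}'(E_T),
\end{equation}
and, for all non-negative $\z\in C_o^\infty(E_T)$,
\begin{equation}\label{Eq:1:2}
\int_0^T\!\!\int_E\z\,d\|Du(t)\|\,dt\le\iint_{E_T}\Big(\frac12u^2\z_t-u\,\bz\cdot D\z\Big)dxdt.
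\end{equation}
No initial or boundary conditions are imposed. The class contains the bounded parabolic minimizers and the bounded solutions to the $1$-Laplacian equation treated in \cite{DGK}; see Appendix~\ref{App:A}. Every local solution is in $C\big((0,T);L^2_{\loc}(E)\big)$ by Lemma~\ref{Lm:3:1}, and we use this representative to define $u(t)$ for all $t$.

The main theorem of DiBenedetto, Gianazza and Klaus \cite{DGK} concerns locally bounded minimizers with $u_t\in L^1_{\loc}(E_T)$. It states that $u$ is continuous at $\pto$ if and only if
\begin{equation}\label{Eq:1:3}
\limsup_{\rho\searrow0}\frac1{\rho|B_\rho|}\int_{t_o-\rho}^{t_o}\rho\,\|Du(t)\|\big(B_\rho(x_o)\big)\,dt=0.
\end{equation}
The stationary version of this condition goes back to \cite{HK}. Buffa, Kinnunen and Pacchiano Camacho \cite{BKP} removed the assumption on $u_t$, and carried the same criterion to metric measure spaces.

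\subsection{The Main Result}\label{S:1:1}
Let $\al_k$ be the measure of the unit ball of $\rr^k$, with $\al_0=1$. Introduce the two-sided cylinders $\Q_\rho\pto=B_\rho(x_o)\times(t_o-\rho,t_o+\rho)$, and set
\[
u^+\pto=\lim_{\rho\searrow0}\essup_{\Q_\rho\pto}u,\qquad
u^-\pto=\lim_{\rho\searrow0}\essinf_{\Q_\rho\pto}u,\qquad \om=u^+-u^-.
\]
Continuity of $u$ at $\pto$ means $\om\pto=0$. Set also
\[
\Theta_\rho(x_o,t)=\frac{\|Du(t)\|\big(B_\rho(x_o)\big)}{\al_{N-1}\,\rho^{N-1}}.
\]
The quantity in (\ref{Eq:1:3}) is $\al_{N-1}/\al_N$ times the average of $\Theta_\rho(x_o,\cdot)$ over $(t_o-\rho,t_o)$.

\begin{theorem}\label{Thm:1:1}
Let $u\in L^N_{\loc}(E_T)$ be a local solution. Then $u$ is locally bounded, $u(t)\in BV_{\loc}(E)$ for every $t$, and the following hold at every $\pto\in E_T$.
\begin{description}
\item[(i)] The limit $\Theta\pto=\lim_{\rho\searrow0}\Theta_\rho\pto$ exists, and
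\[
\lim_{\rho\searrow0}\ \sup_{|t-t_o|\le\rho}\big|\Theta_\rho(x_o,t)-\Theta\pto\big|=0.
\]
In particular, the upper limit in (\ref{Eq:1:3}) is a limit, equal to $\frac{\al_{N-1}}{\al_N}\Theta\pto$.
\item[(ii)] If $N\le7$, then
\begin{equation}\label{Eq:1:4}
\Theta\pto=\om\pto.
\end{equation}
In all dimensions,
\begin{equation}\label{Eq:1:5}
\om\pto\le\Theta\pto\le\frac{N\al_N}{2\al_{N-1}}\,\om\pto.
\end{equation}
If $\om\pto>0$, every $L^1_{\loc}$ limit point of $y\to u(x_o+\rho y,t_o)$, as $\rho\searrow0$, has the form $u^-\pto+\om\pto\chi_C$, where $C$ is a perimeter minimizing cone.
\item[(iii)] The function $t\to\om(x_o,t)$ is non-increasing in $(0,T)$.
\end{description}
\end{theorem}

\begin{corollary}\label{Cor:1:1}
For $u$ as in Theorem~\ref{Thm:1:1} and $\pto\in E_T$, the following are equivalent:
\begin{description}
\item[(a)] $u$ is continuous at $\pto$;
\item[(b)] (\ref{Eq:1:3}) holds;
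\item[(c)] $\displaystyle\liminf_{\rho\searrow0}\rho^{1-N}\|Du(t_o)\|\big(B_\rho(x_o)\big)=0$;
\item[(d)] $\displaystyle\liminf_{\rho\searrow0}\ \inf_{k\in\rr}\ \rho^{-N}\int_{B_\rho(x_o)}|u(x,t_o)-k|\,dx=0$;
\item[(e)] $u$ is continuous at every point of $\{x_o\}\times[t_o,T)$.
\end{description}
Moreover, there is a countably $\mathcal{H}^{N-1}$-rectifiable set $S\subset E$ such that $u$ is continuous at every point of $(E\setminus S)\times(0,T)$.
\end{corollary}

\subsection{The Modulus of Continuity}\label{S:1:2}
It is observed in \cite[\S~2.1]{DGK} that (\ref{Eq:1:3}) yields no modulus of continuity, and that none can be derived from a bound on $u$ alone. The next two theorems derive one from the rate of decay of $\Theta_\rho$, and from the modulus at an earlier time.

\begin{theorem}\label{Thm:1:2}
Let $u$ be a local solution, with $|u|\le M$ in $\Q_{4R}\pto\Subset E_T$. There is a constant $\gm=\gm(N,M)$ such that, for $0<\rho\le\frac12R$,
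\begin{align*}
\essosc_{\Q_\rho\pto}u&\le\gm\,\Theta_{2\rho}\pto+\gm\Big(\frac\rho R\Big)^{\frac14},\\
\Theta_\rho\pto&\le\gm\essosc_{B_{2\rho}(x_o)}u(t_o)+\gm\Big(\frac\rho R\Big)^{\frac14}.
\end{align*}
\end{theorem}

Thus $u$ is H\"older continuous at $\pto$, in space and time, with exponent $\beta\le\frac14$, if and only if $\Theta_\rho\pto=O(\rho^\beta)$.

\begin{theorem}\label{Thm:1:3}
Let $u$ be a local solution, let $B_R(x_o)\Subset E$ and $0<s<t<T$, and let $\mu:(0,\infty)\to[0,\infty)$ be concave and non-decreasing. If
\[
|u(x,s)-u(y,s)|\le\mu(|x-y|)\quad\text{ for a.e. }x,y\in B_R(x_o),
\]
then, for a constant $\gm=\gm(N)$,
\begin{equation}\label{Eq:1:6}
|u(x,t)-u(y,t)|\le\mu(|x-y|)+\gm\,\frac{t-s}{R^2}\,|x-y|\quad\text{ for a.e. }x,y\in B_{\frac12R}(x_o).
\end{equation}
The value $s=0$ is admitted if $u(\tau)$ has a limit $u(0)$ in $L^2\big(B_R(x_o)\big)$ as $\tau\searrow0$.
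\end{theorem}

We do not require $\mu(0+)=0$. Taking $\mu$ constant shows that, in Theorem~\ref{Thm:1:1}, continuity of an initial datum at the single point $x_o$ implies continuity of $u$ on $\{x_o\}\times(0,T)$, whatever the boundary data.

\section{Comments on Sharpness and on Earlier Work}\label{S:2}
The identity (\ref{Eq:1:4}) fails for $N\ge8$. The Simons cone is minimizing \cite{BDG}, so its characteristic function is a stationary solution, by Proposition~\ref{Prop:A:1}. At the vertex $\om=1$ and $\Theta=\frac{15\pi}{32}$.

The solution $(1-Nt)_+\chi_{B_1}$ (see \cite{ACM}) shows that $\om(x_o,\cdot)$ can decrease to zero in finite time. Hence continuity does not propagate backward.

The assumption $u\in L^N_{\loc}(E_T)$ is void for $N\le2$. For $N\ge3$ the exponent is optimal, since the unbounded solution $(1-t)(N-1)/|x|$ of \cite[\S~2]{DGK} is in $L^r_{\loc}$ for all $r<N$. In \cite[Appendix~B]{DGK} boundedness is obtained for $r>N$, under an approximation hypothesis.

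The last term of (\ref{Eq:1:6}) has the right order. In the open quadrant of $\rr^2$ let $r(x)=x_1+x_2+\sqrt{2x_1x_2}$, whose level lines are arcs of circles of radius $r$. Then $u=-t/r(x)$ is a smooth solution, of the type found near corners in \cite{ACC}. It vanishes at $t=0$, and $|Du|$ is a positive multiple of $t/R^2$ at the point $(2R,2R)$. We do not claim that the exponent $\frac14$ in Theorem~\ref{Thm:1:2} is optimal.

\subsection{On Related Results}\label{S:2:1}
For solutions to boundary value problems, Caselles, Chambolle and Novaga \cite{CCN1} and Caselles, Jalalzai and Novaga \cite{CJN} proved that the jump set and the size of the jumps do not increase in time; see also \cite[\S~6]{GKL}. These statements hold up to $\mathcal{H}^{N-1}$-null sets, and do not decide continuity at a given point. Part (iii) of Theorem~\ref{Thm:1:1} is local, has no exceptional set, and covers discontinuities of every kind. For $N=1$, local pointwise results are in \cite{BF}.

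A global modulus of continuity is known to be preserved by the Neumann problem in a convex domain \cite{CCN2}. Local results are known for the elliptic denoising problem: H\"older continuity for $N\le7$ \cite{CCN2}, continuity \cite{Me}, and Lipschitz bounds \cite{Po} in all dimensions. Theorem~\ref{Thm:1:3} is a parabolic counterpart of these. It does not follow by iterating the estimate of \cite{Po}, since each time step shrinks the ball. Our Lemma~\ref{Lm:8:1} uses Bernstein's method, as \cite{Po} does. Interior gradient bounds for the time-dependent minimal surface equation go back to \cite{LT,Ec}.

\subsection{On the Method}\label{S:2:2}
For time-independent boundary data, the homogeneity argument of B\'enilan and Crandall \cite{BC} bounds $u_t$, and the level sets of $u(t)$ then have bounded mean curvature. We know of no such bound for local solutions. We localize that argument instead, and obtain H\"older continuity in time with values in $L^q_{\loc}$, for large $q$ (\S~\ref{S:4}). This suffices to show that \emph{every} slice $u(t)$ is an almost minimizer of the total variation (\S~\ref{S:5}), in a sense modeled on the one of Tamanini \cite{Ta} for sets. Parts (i) and (ii) then follow by adapting classical arguments for minimal surfaces.

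Our proofs use the equation. Unlike the criterion of \cite{DGK}, the results are not asserted for all functions in the parabolic DeGiorgi classes.

\section{Local Energy Inequalities}\label{S:3}
We use freely that $\En_\eta$ is lower semicontinuous under $L^1_{\loc}$ convergence, and that it converges along mollifications.

The first lemma is a local form of the regularizing effect of gradient flows \cite{Br}. A related estimate for the singular $p$-Laplacian is in \cite{BIV}, and the time mollification is the one used in \cite{BDM}.

\begin{lemma}\label{Lm:3:1}
If $u$ is a local solution, then $u_t\in L^2_{\loc}(E_T)$. For a.e. $t$,
\begin{equation}\label{Eq:3:1}
\En_\eta(u(t))\le\En_\eta(w)+\int_E\big(w-u(t)\big)\big(\eta u_t+\bz\cdot D\eta\big)(x,t)\,dx
\end{equation}
for all $w\in BV_{\loc}(E)\cap L^2_{\loc}(E)$ and all non-negative $\eta\in C^1_o(E)$.
\end{lemma}
\begin{proof}
Let $\z=\phi^2$, with $\phi\in C_o^\infty\big(E\times(t_1,t_2)\big)$ and $0<t_1<t_2<T$. For $h>0$ and $t>t_1$ set
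\[
v(t)=\frac1h\int_{t_1}^te^{\frac{s-t}h}u(s)\,ds,\qquad\text{ so that }\quad hv_t=u-v.
\]
Test (\ref{Eq:1:1}) with $\z$ times a space-time mollification of $v$. Using $|\bz|\le1$ and passing to the limit gives
\[
\iint u(\z v)_t\,dxdt\le\iint\z\,d\|Dv\|dt+\iint v\,\bz\cdot D\z\,dxdt.
\]
Add (\ref{Eq:1:2}) and the identity $\iint(\frac12v^2\z_t+vv_t\z)\,dxdt=0$, to get
\begin{align*}
\iint(u-v)v_t\z\,dxdt\le{}&\iint\z\,d\|Dv\|dt-\iint\z\,d\|Du\|dt\\
&+\iint\Big[\frac12(u-v)^2\z_t+(v-u)\,\bz\cdot D\z\Big]dxdt.
\end{align*}
By Fubini's theorem,
\[
\iint\z\,d\|Dv\|dt\le\int_{t_1}^{t_2}\!\!\int_E\z^h\,d\|Du(s)\|ds,\qquad
\z^h(x,s)=\frac1h\int_s^\infty e^{\frac{s-t}h}\z(x,t)\,dt.
\]
Since $|\z^h-\z|\le h\|\z_t\|_\infty$, the first two terms on the right contribute at most $Ch$, with $C$ independent of $h$. Therefore
\[
\iint\phi^2v_t^2\,dxdt\le C+\iint|\phi v_t|\big(|u-v||\phi_t|+2|D\phi|\big)dxdt.
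\]
As $h\to0$ we have $v\to u$ in $L^2$ on the support of $\phi$. Hence $\phi v_t$ stays bounded in $L^2$, and $u_t\in L^2_{\loc}(E_T)$.

Now use product test functions in (\ref{Eq:1:1})--(\ref{Eq:1:2}), with $\eta$ in a countable dense family. For a.e. $t$ we find $\dvg\bz(t)=u_t(t)\in L^2_{\loc}(E)$, and
\[
\En_\eta(u(t))\le-\int_Eu\,(\eta u_t+\bz\cdot D\eta)\,dx\quad\text{ for all }\eta.
\]
For such $t$, mollifying $w$ gives $-\int_Ew(\eta u_t+\bz\cdot D\eta)\,dx\le\En_\eta(w)$. These two inequalities imply (\ref{Eq:3:1}).
\end{proof}

\begin{lemma}\label{Lm:3:2}
For every $t\in(0,T)$ one has $u(t)\in BV_{\loc}(E)$. Moreover, if $\psi\in C_o^\infty(E)$ and $\eta=\psi^2$, then
\begin{equation}\label{Eq:3:2}
\En_\eta(u(t))\le\En_\eta(u(s))+(t-s)\int_E|D\psi|^2dx\quad\text{ for a.e. }s\in(0,t).
\end{equation}
\end{lemma}
\begin{proof}
In (\ref{Eq:3:1}) take $w=u(t-h)$, divide by $h$, and let $h\searrow0$. In $\mathcal{D}'(0,T)$ this gives
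\[
\frac d{dt}\En_\eta(u(t))\le-\int_E\big(\psi^2u_t^2+2\psi u_t\,\bz\cdot D\psi\big)dx\le\int_E|D\psi|^2dx.
\]
Thus (\ref{Eq:3:2}) holds for all $s<t$ in a set of full measure. Both claims follow for every $t$ by lower semicontinuity, since $\psi$ is arbitrary.
\end{proof}

Let $p$ be Lipschitz continuous in $\rr$, with $0\le p'\le1$. For $w_1,w_2\in BV_{\loc}(E)$,
\begin{equation}\label{Eq:3:3}
\En_\eta\big(w_1-p(w_1-w_2)\big)+\En_\eta\big(w_2+p(w_1-w_2)\big)\le\En_\eta(w_1)+\En_\eta(w_2).
\end{equation}
Indeed, for smooth functions the gradients on the left are $(1-p')Dw_1+p'Dw_2$ and $p'Dw_1+(1-p')Dw_2$. The general case follows by mollification.

\begin{lemma}\label{Lm:3:3}
Let $u,v$ be local solutions, and let $p$ be Lipschitz continuous and non-decreasing. For a.e. $t$ and all non-negative $\eta\in C^1_o(E)$,
\begin{gather}
\int_E\eta\,p(u)u_t\,dx+\En_\eta\big(p(u)\big)\le\int_E|p(u)||D\eta|\,dx,\label{Eq:3:4}\\
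\int_E\eta\,p(u-v)(u-v)_t\,dx\le2\int_E|p(u-v)||D\eta|\,dx.\label{Eq:3:5}
\end{gather}
\end{lemma}
\begin{proof}
By homogeneity we may assume $p'\le1$. For (\ref{Eq:3:4}), take $w=u-p(u)$ in (\ref{Eq:3:1}) and use (\ref{Eq:3:3}) with $w_2=0$. For (\ref{Eq:3:5}), take $w=u-p(u-v)$ in the inequality for $u$, and $w=v+p(u-v)$ in the one for $v$. Add them and use (\ref{Eq:3:3}).
\end{proof}

\section{A H\"older Estimate in Time}\label{S:4}
Local boundedness is proved in Appendix~\ref{App:B}, using only (\ref{Eq:3:4}). The change of variables $u\to u(x_o+Rx,t_o+Rt)$ preserves the class of solutions, the oscillations, and the densities. Therefore, in \S\S~\ref{S:4}--\ref{S:7} we take $\pto=(0,0)$ and assume
\[
|u|\le M\quad\text{ in }\>\Q_4=B_4\times(-4,4),
\]
where $\Q_4$ is compactly contained in the domain of $u$. In these sections $\gm$ denotes constants depending only on $N$ and $M$, and we write $\Theta_\rho(t)=\Theta_\rho(0,t)$.

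The next proof combines the rescaling of \cite{BC} with a localized $L^q$ contraction, of the kind used for uniqueness in \cite{BCN}.

\begin{lemma}\label{Lm:4:1}
For all balls $B_\rho(y)\subset B_3$ and all $t,t'\in[-2,2]$,
\begin{equation}\label{Eq:4:1}
\frac1{\rho^N}\int_{B_\rho(y)}|u(t)-u(t')|\,dx\le\gm\,\rho^{-\frac1{12}}|t-t'|^{\frac12}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $h=t-t'\in(0,1]$. Set
\[
\lm=1+\sqrt h,\qquad s=t-h-\sqrt h,\qquad v(x,\tau)=\lm\,u\Big(x,\,s+\frac{\tau-s}\lm\Big).
\]
Then $v$ is a local solution, $v(s)=\lm u(s)$, and $v(t)=\lm u(t')$.

Let $q=12N$, and let $\psi\in C_o^\infty(B_4)$ be non-negative and equal to one in $B_3$. In (\ref{Eq:3:5}) take $\eta=\psi^q$, and $p(r)=|r|^{q-2}r$ for $|r|\le3M$. By H\"older's inequality,
\[
\frac1q\frac d{d\tau}\|(u-v)\psi\|_q^q\le2q\,\|(u-v)\psi\|_q^{q-1}\|D\psi\|_q.
\]
Integrating over $(s,t)$, whose length is at most $2\sqrt h$, gives
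\[
\big\|\big(u(t)-\lm u(t')\big)\psi\big\|_q\le(\lm-1)M\|\psi\|_q+4q\sqrt h\,\|D\psi\|_q.
\]
Hence $\|u(t)-u(t')\|_{L^q(B_3)}\le\gm\sqrt h$. H\"older's inequality over $B_\rho(y)$ yields (\ref{Eq:4:1}), since $N/q=\frac1{12}$.
\end{proof}

\section{Almost Minimality of the Time Slices}\label{S:5}
\begin{proposition}\label{Prop:5:1}
Let $|t|\le1$, $|y|\le1$ and $0<\rho\le1$. If $w\in BV_{\loc}(B_4)$ equals $u(t)$ outside $\bar B_\rho(y)$, then
\begin{equation}\label{Eq:5:1}
\|Du(t)\|\big(\bar B_\rho(y)\big)\le\|Dw\|\big(\bar B_\rho(y)\big)+\gm\rho^{N-1+\frac14}.
\end{equation}
\end{proposition}
\begin{proof}
By truncation we may assume $|w|\le M$. Let $\psi\in C_o^\infty\big(B_{2\rho}(y)\big)$ equal one near $\bar B_\rho(y)$, with $0\le\psi\le1$ and $|D\psi|\le2/\rho$. Set $\eta=\psi^2$ and $h=\rho^{\frac43}$.

For a.e. $s\in(t-h,t)$, combine (\ref{Eq:3:2}) with (\ref{Eq:3:1}) written at time $s$. Since $w=u(t)$ on the support of $D\eta$,
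\begin{align*}
\En_\eta(u(t))\le{}&\En_\eta(w)+\gm h\rho^{N-2}-\frac12\frac d{ds}\int\eta\big(w-u(s)\big)^2dx\\
&+\frac\gm\rho\int_{B_{2\rho}(y)}|u(t)-u(s)|\,dx.
\end{align*}
Average over $s\in(t-h,t)$, and note that
\[
\big|(w-u(t-h))^2-(w-u(t))^2\big|\le4M|u(t)-u(t-h)|.
\]
By (\ref{Eq:4:1}) we obtain
\begin{align*}
\En_\eta(u(t))-\En_\eta(w)&\le\gm\rho^{N-1}\Big(\frac h\rho+\rho^{\frac{11}{12}}h^{-\frac12}+\rho^{-\frac1{12}}h^{\frac12}\Big)\\
&=\gm\rho^{N-1}\big(\rho^{\frac13}+\rho^{\frac14}+\rho^{\frac7{12}}\big).
\end{align*}
The measures $\|Du(t)\|$ and $\|Dw\|$ agree outside $\bar B_\rho(y)$, so (\ref{Eq:5:1}) follows.
\end{proof}

Let $f\in BV_{\loc}(B_4)$, and let $\z\in C^1_o\big(B_\rho(y)\big)$ with $0\le\z\le1$. The choice $w=(1-\z)u(t)+\z f$ in (\ref{Eq:5:1}) gives
\begin{equation}\label{Eq:5:2}
\En_\z(u(t))\le\En_\z(f)+\int|u(t)-f||D\z|\,dx+\gm\rho^{N-1+\frac14}.
\end{equation}

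\begin{lemma}\label{Lm:5:1}
There is a constant $\gm$ such that $\rho\to\Theta_\rho(0)+\gm\rho^{\frac14}$ is non-decreasing in $(0,1)$.
\end{lemma}
\begin{proof}
This is obvious for $N=1$, so let $N\ge2$. Write $w=u(0)$ and $m(\rho)=\|Dw\|(B_\rho)$, and let $w_j$ be mollifications of $w$. In (\ref{Eq:5:1}) use the competitor that equals $w_j(\rho x/|x|)$ in $B_\rho$. For a.e. $\rho$ this gives
\[
m(\rho)\le\frac\rho{N-1}\int_{\partial B_\rho}|Dw_j|\,d\mathcal{H}^{N-1}+\int_{\partial B_\rho}|w_j-w|\,d\mathcal{H}^{N-1}+\gm\rho^{N-1+\frac14}.
\]
Let $r_1<r_2$ be radii whose spheres are not charged by $\|Dw\|$. Multiply by $(N-1)\rho^{-N}$, integrate over $(r_1,r_2)$, and let $j\to\infty$, to get
\[
(N-1)\int_{r_1}^{r_2}\frac{m(\rho)}{\rho^N}\,d\rho\le\int_{r_1}^{r_2}\frac{dm(\rho)}{\rho^{N-1}}+\gm\big(r_2^{\frac14}-r_1^{\frac14}\big).
\]
An integration by parts proves the claim for such radii. It extends to all radii because $m$ is left continuous.
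\end{proof}

\section{A DeGiorgi-Type Lemma}\label{S:6}
The next lemma bounds $u$, both before and after the time $t=0$, in terms of the slice $u(0)$ alone.

\begin{lemma}\label{Lm:6:1}
For all $k\in\rr$ and $0<\rho\le1$,
\begin{equation}\label{Eq:6:1}
\essup_{\Q_\rho}(u-k)_\pm\le\frac\gm{\rho^N}\int_{B_{2\rho}}\big(u(0)-k\big)_\pm dx+\gm\rho^{\frac14}.
\end{equation}
\end{lemma}
\begin{proof}
Since $-u$ is a solution, it suffices to treat the upper sign. Fix $|t|\le\rho$, set $w=u(t)$, and let $y\in B_\rho$ be a Lebesgue point of $w$. For $A>0$ to be chosen, and $n=0,1,\dots$, define $\rho_n=2^{-n}\rho$, $k_0=k$, and
\[
Y_n=\frac1{\rho_n^N}\int_{B_{\rho_n}(y)}(w-k_n)_+dx,\qquad k_{n+1}=k_n+A\big(Y_n+\rho_n^{\frac14}\big).
\]
Let $\z$ be a cutoff function in $B_{\rho_n}(y)$ that equals one in $B_{\rho_{n+1}}(y)$, with $|D\z|\le4/\rho_n$. Take $f=w-(w-k_n)_+$ in (\ref{Eq:5:2}), and use (\ref{Eq:3:3}) with $w_2=0$. This gives
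\[
\big\|D\big(\z(w-k_n)_+\big)\big\|(\rn)\le\gm\rho_n^{N-1}\big(Y_n+\rho_n^{\frac14}\big).
\]
By Chebyshev's inequality, $|[w>k_{n+1}]\cap B_{\rho_n}(y)|\le\rho_n^N/A$. The H\"older and Sobolev inequalities then yield
\[
Y_{n+1}\le\frac1{\rho_{n+1}^N}\Big(\frac{\rho_n^N}A\Big)^{\frac1N}\|\z(w-k_n)_+\|_{\frac N{N-1}}\le\gm A^{-\frac1N}\big(Y_n+\rho_n^{\frac14}\big).
\]
Choose $A$ so that $\gm A^{-\frac1N}=\frac12$. Then $\sum Y_n\le2Y_0+\sum\rho_n^{\frac14}$. Hence $Y_n\to0$, and $k_n$ increases to a limit $k_\infty\le k+\gm(Y_0+\rho^{\frac14})$. Since $y$ is a Lebesgue point, $w(y)\le k_\infty$. Finally, by (\ref{Eq:4:1}),
\[
Y_0\le\rho^{-N}\int_{B_{2\rho}}\big(u(0)-k\big)_+dx+\gm\rho^{\frac5{12}},
\]
and (\ref{Eq:6:1}) follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:1:2}: }Let $k$ be the average of $u(0)$ over $B_{2\rho}$. The first estimate follows from (\ref{Eq:6:1}) and the Poincar\'e inequality. The second is (\ref{Eq:5:2}), written in $B_{2\rho}$ with $f=k$.\hfill\bbox

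\section{Proof of Parts (i) and (ii) of Theorem~\ref{Thm:1:1}}\label{S:7}
By Lemma~\ref{Lm:5:1}, the limit $\Theta=\lim_{\rho\searrow0}\Theta_\rho(0)$ exists and is finite. Let $\dl\in(0,1)$ and $|t|\le\rho\le\frac12$. Apply (\ref{Eq:5:2}) to $u(0)$ with $f=u(t)$, and to $u(t)$ with $f=u(0)$, for cutoff functions with $|D\z|\le2/(\dl\rho)$. Taking (\ref{Eq:4:1}) into account,
\[
(1-\dl)^{N-1}\Theta_{(1-\dl)\rho}(0)-\frac\gm\dl\rho^{\frac14}\le\Theta_\rho(t)\le(1+\dl)^{N-1}\Theta_{(1+\dl)\rho}(0)+\frac\gm\dl\rho^{\frac14}.
\]
Letting first $\rho\to0$ and then $\dl\to0$ proves (i).

For (ii) we need the following facts on sets $F$ that locally minimize perimeter in $\rn$. Here $\partial F$ is the support of $\|D\chi_F\|$, and sets are identified up to null sets. All of these facts are elementary for $N=1$.
\begin{description}
\item[(F1)] If $U$ has least gradient in $\rn$, then $[U>k]$ is minimizing for a.e. $k$ \cite[Theorem~1]{BDG}.
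\item[(F2)] The ratio $r^{1-N}\|D\chi_F\|(B_r)$ is non-decreasing in $r$. If it is constant, $F$ is a cone with vertex at the origin \cite[Chapters~5 and 9]{Gi}.
\item[(F3)] If $0\in\partial F$, then $\al_{N-1}\le\|D\chi_F\|(B_1)\le\frac12N\al_N$. If in addition $F$ is a cone and $N\le7$, then $F$ is a half-space \cite[Chapters~5 and 10]{Gi}.
\item[(F4)] If $F_1\subset F_2$ are minimizing and $x\in\partial F_1\cap\partial F_2$, they coincide near $x$. This is Simon's strict maximum principle \cite{Si}.
\end{description}

Set $w_\rho(y)=u(\rho y,0)$. For each fixed $r>0$,
\[
\|Dw_\rho\|(B_r)=\al_{N-1}r^{N-1}\Theta_{r\rho}(0)\to\al_{N-1}r^{N-1}\Theta.
\]
Hence every sequence $\rho\to0$ has a subsequence along which $w_\rho\to U$ in $L^1_{\loc}(\rn)$, for some bounded $U\in BV_{\loc}(\rn)$. Rescaling (\ref{Eq:5:2}) gives
\[
\En_\z(w_\rho)\le\En_\z(f)+\int|w_\rho-f||D\z|\,dx+\gm r^{N-1}(r\rho)^{\frac14}
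\]
for $f\in BV_{\loc}(\rn)$, for cutoff functions $\z$ in $B_r$, and for $r\rho\le1$.

The choice $f=U$, together with lower semicontinuity, shows that $\|Dw_\rho\|\rightharpoonup\|DU\|$. Therefore
\begin{equation}\label{Eq:7:1}
\|DU\|(B_r)=\al_{N-1}\Theta\,r^{N-1}\quad\text{ for all }\>r>0.
\end{equation}
Next let $\vp\in BV(\rn)$ have compact support. The choice $f=U+\vp$, with $\z=1$ near that support, shows that $U$ has least gradient.

Let $k_+=\essup U$ and $k_-=\essinf U$. Apply (\ref{Eq:6:1}) with $k=k_\pm$, along the subsequence. The right-hand side tends to zero, so $u^+(0,0)\le k_+$ and $u^-(0,0)\ge k_-$. On the other hand, since $u$ is continuous in time with values in $L^2_{\loc}$,
\[
k_+\le\lim_{\rho\searrow0}\essup_{B_\rho}u(0)\le u^+(0,0),
\]
and likewise for $k_-$. Thus $k_\pm=u^\pm(0,0)$, and
\begin{equation}\label{Eq:7:2}
\om(0,0)=k_+-k_-=\lim_{\rho\searrow0}\essosc_{B_\rho}u(0).
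\end{equation}

If $k_+=k_-$, then $\Theta=0$ by (\ref{Eq:7:1}), and (ii) holds. Otherwise, by (\ref{Eq:7:1}) and the coarea formula, the integral
\[
\int_{k_-}^{k_+}r^{1-N}\|D\chi_{[U>k]}\|(B_r)\,dk
\]
is independent of $r$. By (F1) and (F2), $[U>k]$ is a minimizing cone for a.e. $k\in(k_-,k_+)$. These cones are nested. They and their complements have positive measure, so their boundaries contain the origin. By (F4) they all coincide with one cone $C$. Hence $U=k_-+(k_+-k_-)\chi_C$, and (\ref{Eq:7:1}) becomes
\[
\Theta=\frac{\|D\chi_C\|(B_1)}{\al_{N-1}}\,\om(0,0).
\]
Now (\ref{Eq:1:4}) and (\ref{Eq:1:5}) follow from (F3).\hfill\bbox

\section{An Interior Gradient Estimate}\label{S:8}
In this section and the next, $\gm$ depends only on $N$.

\begin{lemma}\label{Lm:8:1}
Let $\eps>0$, and let $w$ be a smooth solution to
\[
w_\tau=\dvg\frac{Dw}{\sqrt{\eps^2+|Dw|^2}}\quad\text{ in }\>B_5\times[s,t],
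\]
with $|Dw(s)|\le L$ in $B_5$. Then $|Dw(t)|\le L+\eps+\gm(t-s)$ in $B_4$.
\end{lemma}
\begin{proof}
Set
\[
W=\sqrt{\eps^2+|Dw|^2},\qquad \nu=\frac{Dw}W,\qquad P=I-\nu\otimes\nu,\qquad \ell=\ln W.
\]
Then $0<P\le I$. The matrix $X=(\partial_k\nu_i)=W^{-1}PD^2w$ is similar to a symmetric one, so $(\tr X)^2\le N\tr X^2$. Moreover $X\nu=PD\ell$. Differentiating the equation,
\begin{align*}
W_\tau&=\nu\cdot D(\dvg\nu)=\dvg(PD\ell)-\tr X^2\\
&=\tr(PD^2\ell)-(\tr X)\,\nu\cdot D\ell-PD\ell\cdot D\ell-\tr X^2\\
&\le\tr(PD^2\ell)+\frac N4|D\ell|^2.
\end{align*}
Let $\psi\in C_o^\infty(B_5)$ equal one in $B_4$, with $0\le\psi\le1$. At a positive spatial maximum of $\psi^2W$,
\[
D\ell=-2\frac{D\psi}\psi,\qquad D^2\ell\le-2\frac{D^2\psi}\psi+2\frac{D\psi\otimes D\psi}{\psi^2}.
\]
At such a point, therefore,
\[
\psi^2W_\tau\le2N\psi|D^2\psi|+(N+2)|D\psi|^2<\gm
\]
for a suitable $\gm$. It follows that $\psi^2W-\gm(\tau-s)$ cannot attain a positive maximum at a time $\tau>s$. At $\tau=s$ it does not exceed $L+\eps$.
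\end{proof}

\section{Proof of Theorem~\ref{Thm:1:3} and of Part (iii)}\label{S:9}
By scaling we may take $x_o=0$ and $R=8$. For $\sig,L\ge0$ let
\[
\K_r(\sig,L)=\big\{f\in L^2(B_r):\ |f(x)-f(y)|\le\sig+L|x-y|\ \text{ for a.e. }x,y\in B_r\big\}.
\]
This is a closed, convex subset of $L^2(B_r)$.

\begin{proposition}\label{Prop:9:1}
Let $u$ be a local solution, let $B_8\Subset E$ and $0<s<t<T$, and let $f\in\K_8(\sig,L)$. Then there is $\tilde f\in\K_4\big(\sig,L+\gm(t-s)\big)$ such that
\[
\|\tilde f-u(t)\|_{L^2(B_4)}\le\|f-u(s)\|_{L^2(B_8)}.
\]
\end{proposition}
\begin{proof}
We approximate $u$ by smooth periodic functions, which are forced to stay close to $u$ outside $B_6$ by a penalization.

\smallskip\noindent\emph{Step 1. The approximating problem.} The function
\[
g(x)=\tfrac12\sig+\essinf_{y\in B_8}\big(f(y)+L|x-y|\big)
\]
is $L$-Lipschitz, and $|f-g|\le\frac12\sig$ a.e. in $B_8$. Denote by $f_\kp,g_\kp$ mollifications in space, and by $u_\kp,\bz_\kp$ mollifications in space and time, for small $\kp>0$.

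Regard $B_8$ as a subset of the torus $\mathbb{T}=(\rr/32\mathbb{Z})^N$. Fix smooth functions $b,\eta,\xi$ on $\mathbb{T}$, with values in $[0,1]$, such that
\begin{gather*}
b=0\ \text{ in }B_5,\qquad b=1\ \text{ outside }B_6,\\
\eta\in C_o^\infty(B_7),\quad\eta=1\ \text{ in }B_6,\qquad\xi\in C_o^\infty(B_8),\quad\xi=1\ \text{ in }B_7.
\end{gather*}
Set $V=\xi u_\kp$. For $\eps,K>0$ consider the equation
\begin{equation}\label{Eq:9:1}
v_\tau=\dvg\frac{Dv}{\sqrt{\eps^2+|Dv|^2}}+Kb\,(V-v)\quad\text{ in }\>\mathbb{T}\times[s,t].
\end{equation}

This has a smooth solution for every smooth initial datum. To see it, replace $\sqrt{\eps^2+|p|^2}$ by a smooth function $\Phi(p)$ that agrees with it for $|p|\le\Lambda$, and whose Hessian is bounded and uniformly positive definite. The modified equation is uniformly parabolic, and has a smooth periodic solution \cite[Chapter~V, \S~8]{LSU}. The maximum principle gives
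\begin{equation}\label{Eq:9:2}
|v|\le\max\{\|v(s)\|_\infty,\|V\|_\infty\}.
\end{equation}
Each derivative $v_k=\partial_kv$ solves
\[
\partial_\tau v_k=\dvg\big(D^2\Phi(Dv)Dv_k\big)-Kb\,v_k+K\partial_k(bV)-Kv\,\partial_kb.
\]
The maximum principle then bounds $Dv$ independently of $\Lambda$. For large $\Lambda$, the function $v$ therefore solves (\ref{Eq:9:1}).

\smallskip\noindent\emph{Step 2. The modulus of the approximations.} Let $v$ and $w$ solve (\ref{Eq:9:1}), with $v(s)=\xi f_\kp$ and $w(s)=\xi g_\kp$. By the maximum principle, $|v-w|\le\frac12\sig$ everywhere. Since $b=0$ in $B_5$, Lemma~\ref{Lm:8:1} applies to $w$. Hence
\begin{equation}\label{Eq:9:3}
v(t)\in\K_4\big(\sig,\,L+\eps+\gm(t-s)\big).
\end{equation}

\smallskip\noindent\emph{Step 3. Convergence.} Write $\nu=Dv/\sqrt{\eps^2+|Dv|^2}$. Multiplying (\ref{Eq:9:1}) by $v-V$ gives
\[
\frac12\frac d{d\tau}\int_{\mathbb{T}}(v-V)^2dx+K\int_{\mathbb{T}}b\,(v-V)^2dx\le\int_{\mathbb{T}}\big(|DV|+|V_\tau||v-V|\big)dx.
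\]
By (\ref{Eq:9:2}) there is a constant $C_\kp$, independent of $\eps$ and $K$, such that
\begin{equation}\label{Eq:9:4}
\int_s^t\!\!\int_{\mathbb{T}}b\,(v-V)^2dxd\tau\le\frac{C_\kp}K.
\end{equation}

In $B_7$ we have $V=u_\kp$ and $V_\tau=\dvg\bz_\kp$. Since $|\bz_\kp|\le1$ and $\nu\cdot Dv\ge|Dv|-\eps$,
\[
-(\nu-\bz_\kp)\cdot D(v-u_\kp)\le\eps+|Du_\kp|-\bz_\kp\cdot Du_\kp.
\]
Multiply the equation for $v-u_\kp$ by $2\eta(v-u_\kp)$, integrate, and discard the penalization term, which has a favorable sign. The terms containing $D\eta$ are at most $4\iint|v-V||D\eta|\,dxd\tau$. They are controlled by (\ref{Eq:9:4}), because $b=1$ where $D\eta\ne0$. Thus
\begin{equation}\label{Eq:9:5}
\|v(t)-u_\kp(t)\|^2_{L^2(B_4)}\le\|f_\kp-u_\kp(s)\|^2_{L^2(B_7)}+2\mathcal{D}_\kp+\gm\eps(t-s)+\frac{C'_\kp}{\sqrt K},
\end{equation}
where
\[
\mathcal{D}_\kp=\int_s^t\!\!\int\eta\big(|Du_\kp|-\bz_\kp\cdot Du_\kp\big)dxd\tau\ge0.
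\]
As $\kp\to0$, we have $\iint\eta|Du_\kp|\,dxd\tau\to\int_s^t\En_\eta(u)\,d\tau$. Also, by Lemma~\ref{Lm:3:1},
\begin{align*}
\iint\eta\,\bz_\kp\cdot Du_\kp\,dxd\tau&=-\iint u_\kp\big(\eta\,\partial_\tau u_\kp+\bz_\kp\cdot D\eta\big)dxd\tau\\
&\to-\iint u\big(\eta u_\tau+\bz\cdot D\eta\big)dxd\tau\ge\int_s^t\En_\eta(u)\,d\tau,
\end{align*}
where the last inequality is (\ref{Eq:3:1}) with $w=0$. Hence $\mathcal{D}_\kp\to0$.

Take sequences $\kp\to0$, $\eps\to0$, and $K\to\infty$ so fast that $C'_\kp/\sqrt K\to0$. By (\ref{Eq:9:5}), a subsequence of $v(t)$ converges weakly in $L^2(B_4)$ to some $\tilde f$, which satisfies the required inequality. Since closed convex sets are weakly closed, (\ref{Eq:9:3}) gives $\tilde f\in\K_4\big(\sig,L+\gm(t-s)\big)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:1:3}: }The function $\mu$ is the infimum of countably many affine functions $\sig+Lr$, with $\sig,L\ge0$. For each of them, Proposition~\ref{Prop:9:1} with $f=u(s)$ gives $u(t)\in\K_4\big(\sig,L+\gm(t-s)\big)$. Taking the infimum and scaling back proves (\ref{Eq:1:6}).

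For $s=0$, apply the proposition on $(s',t)$ with $f=u(0)$. The distance of $u(t)$ from $\K_4(\sig,L+\gm t)$ is then at most $\|u(0)-u(s')\|_{L^2(B_8)}$, which tends to zero as $s'\searrow0$.\hfill\bbox

\medskip
\noindent{\bf Proof of Theorem~\ref{Thm:1:1} (iii): }Let $0<s<t<T$. Theorem~\ref{Thm:1:3}, with $\mu$ constant, gives
\[
\essosc_{B_\rho(x_o)}u(t)\le\essosc_{B_R(x_o)}u(s)+2\gm\,\frac{(t-s)\rho}{R^2}\qquad\text{ for }\>\rho\le\tfrac12R.
\]
Let first $\rho\to0$ and then $R\to0$. By (\ref{Eq:7:2}), applied at both times, $\om(x_o,t)\le\om(x_o,s)$.\hfill\bbox

\medskip
\noindent{\bf Proof of Corollary~\ref{Cor:1:1}: }Conditions (a), (b) and (c) are equivalent by (i) and (ii). Conditions (a) and (e) are equivalent by (iii). Clearly (a) implies (d), and (d) implies (a) by Lemma~\ref{Lm:6:1}.

In particular, $S(t)=[\om(\cdot,t)>0]$ is the set where $u(t)$ has no approximate limit. It is countably $\mathcal{H}^{N-1}$-rectifiable by the Federer--Vol'pert theorem \cite[Theorem~3.78]{AFP}. By (iii), the set $S=\bigcup_{j\ge2}S(T/j)$ contains every $S(t)$.\hfill\bbox

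\appendix
\section{Minimizers Are Local Solutions}\label{App:A}
For the Cauchy--Dirichlet problem, the equivalence of variational and weak solutions is proved by duality in \cite{KS}. We need only the following local statement.

\begin{proposition}\label{Prop:A:1}
Let $u\in L^2_{\loc}(E_T)\cap L^1_{\loc}\big(0,T;BV_{\loc}(E)\big)$. Assume that, for all open sets $E'\Subset E$ and $I\Subset(0,T)$, and all $\phi,\z\in C_o^\infty(E'\times I)$,
\begin{equation}\label{Eq:A:1}
\begin{aligned}
\int_I\|Du(t)\|(E')\,dt\le{}&\int_I\|D(u+\phi+\z u)(t)\|(E')\,dt\\
&-\iint_{E_T}\Big(u\phi_t+\frac12u^2\z_t\Big)dxdt.
\end{aligned}
\end{equation}
Then $u$ is a local solution.
\end{proposition}
\begin{proof}
If $|\z|\le1$, then $\|D(u+\phi+\z u)\|\le(1+\z)\|Du\|+|D\phi+uD\z|\,dx$ as measures. Hence the linear functional
\[
\Lambda(\phi,\z)=\iint_{E_T}\Big(u\phi_t+\frac12u^2\z_t\Big)dxdt-\int_0^T\!\!\int_E\z\,d\|Du(t)\|dt
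\]
satisfies $\Lambda(\phi,\z)\le\|D\phi+uD\z\|_{L^1(E_T)}$. By homogeneity this holds for all pairs $(\phi,\z)$. By the Hahn--Banach theorem there is $\bz$, with $|\bz|\le1$, such that
\[
\Lambda(\phi,\z)=\iint_{E_T}\bz\cdot(D\phi+uD\z)\,dxdt.
\]
Taking $\z=0$ gives (\ref{Eq:1:1}), and taking $\phi=0$ gives (\ref{Eq:1:2}).
\end{proof}

In \cite[Appendix~A, (A.2) and (A.4)]{DGK}, the minimality of a locally bounded $u$ with $u_t\in L^1_{\loc}(E_T)$ is used in the form
\[
\|Du(t)\|(E')\le\|D(u(t)+\vp)\|(E')+\int_Eu_t\vp\,dx
\]
for a.e. $t$, and for all bounded $\vp\in BV$ with compact support in $E'$. This is the sense in which we understand parabolic minimizers. The choice $\vp=(\phi+\z u)(t)$ gives (\ref{Eq:A:1}). Competitors with a singular gradient must be admitted: with smooth $\vp$ only, the characteristic function of any set of finite perimeter would be a stationary minimizer.

For the locally bounded solutions of \cite[\S~4]{DGK}, equation (\ref{Eq:1:1}) is part of the definition. In the entropy inequality of that definition, take a time-independent cutoff function, and let $p$ be the identity on the local range of $u$. This gives (\ref{Eq:1:2}) for products of non-negative functions of $x$ and of $t$. The general case follows by convolution with product mollifiers.

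\section{Boundedness at the Critical Exponent}\label{App:B}
\begin{proposition}\label{Prop:B:1}
A local solution $u\in L^N_{\loc}(E_T)$ is locally bounded.
\end{proposition}
\begin{proof}
Let $r=\max\{N,2\}$, so that $u\in L^r_{\loc}(E_T)$. After translation and scaling, $\Q_2$ is compactly contained in the domain of $u$. For $k>0$ and $n=0,1,\dots$ set
\[
\rho_n=1+2^{-n},\qquad k_n=k+1-2^{-n},\qquad Y_n=\iint_{\Q_{\rho_n}}(u-k_n)_+^r\,dxdt.
\]
Let $\z\in C_o^\infty(\Q_{\rho_n})$ equal one in $\Q_{\rho_{n+1}}$, with $0\le\z\le1$ and $|D\z|+|\z_t|\le\gm2^n$. Write $w=(u-k_{n+1})_+$, and note that $w^{r-1}\le2^{n+1}(u-k_n)_+^r$.

In (\ref{Eq:3:4}) take $\eta=\z(t)$ and $p(u)=\min\{w,j\}^{r-1}$. Integrate in time, apply the Sobolev inequality, and let $j\to\infty$ by monotone convergence. With $\gm=\gm(N)$, this gives
\[
\sup_t\int\z w^r\,dx+\int\|\z w^{r-1}\|_{\frac N{N-1}}dt\le\gm2^n\iint_{\Q_{\rho_n}}\big(w^r+w^{r-1}\big)dxdt\le\gm4^nY_n.
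\]
Since $r\ge N$, H\"older's inequality yields
\[
Y_{n+1}\le\gm\Big(\sup_t\int\z w^r\,dx\Big)^{\frac1r}\int\|\z w^{r-1}\|_{\frac N{N-1}}dt\le\gm\big(4^nY_n\big)^{1+\frac1r}.
\]
By the lemma on fast geometric convergence \cite[Preliminaries, Lemma~5.1]{DGV}, $Y_n\to0$ provided $Y_0$ is below a constant depending only on $N$. This holds for large $k$, because $u\in L^r(\Q_2)$. Thus $u\le k+1$ in $\Q_1$. The same argument applies to $-u$.
\end{proof}

\end{document}
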